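# Localization forces weak integrality: a proof by counting ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo, Hong and Rowell proved that FPdim(X)² is an integer whenever the braid group representations of a simple object X of a fusion category span the algebras End(X^⊗n) and admit a generalized or quasi-localization. We give a short elementary proof of this theorem in full. Ratios of ranks of idempotents define a positive, additive, multiplicative function on objects, and such a function must be FPdim. Hence FPdim(X)² is a ratio of two ranks. The proof needs no limits, no theory of periodic matrices and no cyclotomicity theorem.

## 1. The theorem

Let $\mathcal C$ be a fusion category over $\mathbb C$, which we may take to be strict. Let $X$ be a simple object and let $c\in\operatorname{Aut}(X\otimes X)$ be a Yang–Baxter operator. The category need not be braided or unitary. Write $X^n=X^{\otimes n}$. The operator $c$ defines algebra homomorphisms
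$$\rho_n:\mathbb CB_n\to\operatorname{End}(X^n),\qquad \sigma_i\mapsto \mathrm{id}_{X^{i-1}}\otimes c\otimes \mathrm{id}_{X^{n-i-1}}.$$

In [GHR] these are compared with two kinds of linear representations $\pi_n:\mathbb CB_n\to\operatorname{End}(V_n)$, $n\ge2$.

**Generalized type.** Here $W$ is a finite-dimensional vector space, $k>m\ge1$ are integers, $R\in GL(W^{\otimes k})$, and
$$V_n=W^{\otimes(k+m(n-2))},\qquad \pi_n(\sigma_i)=I_W^{\otimes m(i-1)}\otimes R\otimes I_W^{\otimes m(n-i-1)}.$$
These operators are required to satisfy the braid relations. An ordinary $R$-matrix is the case $(k,m)=(2,1)$.

**Quasi type.** Here $R$ is a Yang–Baxter operator on an object $W$ of the monoidal category $\mathcal D$ attached to a quasi-braided vector space. We allow $\mathcal D$ to be any linear monoidal category whose objects are finite-dimensional vector spaces, whose morphisms are certain linear maps, and whose composition and tensor product are the usual ones. Its associativity constraint may be nontrivial. The space $V_n$ is $W^{\otimes n}$, bracketed from the left. The operator $\pi_n(\sigma_i)$ rebrackets so as to pair the factors $i$ and $i+1$, applies $R$ to them, and rebrackets back.

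A *generalized localization* (respectively, *quasi-localization*) of $(X,c)$ is a family $(\pi_n)$ of the corresponding type, together with injective algebra homomorphisms
$$\phi_n:\rho_n(\mathbb CB_n)\to\operatorname{End}(V_n),\qquad \phi_n\circ\rho_n=\pi_n.$$

> **Theorem** ([GHR, Theorem 6.3]). Suppose that
>
> (a) $\rho_n$ is surjective for every $n\geq 2$, and
>
> (b) $(X,c)$ has a generalized localization or a quasi-localization.
>
> Then $\operatorname{FPdim}(X)^2$ is an integer.

## 2. Previous work and what is new

Rowell and Wang proved the theorem for ordinary $R$-matrices and braided $\mathcal C$ [RW, Theorem 4.5]. Galindo, Hong and Rowell adapted that proof to obtain the statement above. I know of no other proof, and the recent papers [G] and [LR] cite these two sources for the result.

Galindo [G] has proved a converse: in a braided fusion category, every nonzero object with integral $\operatorname{FPdim}(X)^2$ is localizable. Whether (a) can be dropped when $c$ is a braiding remains open, and is not addressed here.

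The proof in [RW] and [GHR] has three stages.

1. The Bratteli diagram of the algebras $\operatorname{End}(X^n)$ is eventually periodic, say with period $h$. The structure theory of irreducible nonnegative matrices shows that the $h$-step inclusion matrices are primitive.
2. The Perron–Frobenius limit theorem is applied to the infinite sequence of multiplicity vectors of the modules $V_n$. This gives $\operatorname{FPdim}(X)^h\in\mathbb Z$.
3. The exponent is reduced from $h$ to $2$ by Galois theory, using the theorem that Frobenius–Perron dimensions in fusion categories are cyclotomic [ENO, Section 8]. That theorem is deep: its proof passes through the Drinfeld center and the Galois symmetry of modular categories.

**The new contribution is a proof that uses none of these three stages.** The earlier proof tracks how $V_{n+1}$ restricts to $B_n$. We use instead the fact that normalized ranks multiply when braids are placed side by side. This leads directly to an explicit formula for $\operatorname{FPdim}(X)^2$, equation (3) below. It also shows that the hypotheses are needed for only two values of $n$ (Section 4).

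Some ingredients have precedents. The factorization of normalized characters of ordinary unitary $R$-matrices underlies [LPW] and [CL]. Lechner [L] uses rationality of traces of projections to constrain $R$-matrices of Hecke type. The uniqueness of a positive dimension function, reproved in Step 4, is standard [EGNO, Proposition 3.3.6]. It is the reason that representation categories of semisimple quasi-Hopf algebras are integral, and it is used similarly for spin chains in [EJ, Proposition 4.1].

## 3. The proof

Write $d=\operatorname{FPdim}$, and write $Y\subset Z$ if $Y$ is isomorphic to a direct summand of $Z$. Besides the axioms of a fusion category, we use two textbook facts. The earlier proof also relies on both.

* **(F1)** The function $d$ is additive, multiplicative and positive on nonzero objects. Its values are algebraic integers, and $d(Y^*)=d(Y)$ [EGNO, Sections 3.3 and 4.5].
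* **(F2)** There is an integer $p\ge2$ with $\mathbf 1\subset X^p$ [EGNO, Corollary 4.11.4]. A short proof is included in the appendix.

For an endomorphism $T$ of a nonzero finite-dimensional space $V$, let
$$\operatorname{rk}T=\frac{\operatorname{rank}T}{\dim V}$$
be its normalized rank. It is rational and invariant under conjugation. It satisfies $\operatorname{rk}I=1$ and $\operatorname{rk}(S\otimes T)=\operatorname{rk}S\cdot\operatorname{rk}T$.

For $x\in\mathbb CB_r$ and $y\in\mathbb CB_s$, let $x\times y\in\mathbb CB_{r+s}$ be obtained by placing braids side by side and extending bilinearly. Thus $\rho_{r+s}(x\times y)=\rho_r(x)\otimes\rho_s(y)$.

### Step 1. Ranks multiply

We claim that for $r,s\ge2$,
$$\operatorname{rk}\pi_{r+s}(x\times y)=\operatorname{rk}\pi_r(x)\cdot\operatorname{rk}\pi_s(y).\tag{1}$$

*Quasi type.* The rebracketing isomorphism $V_r\otimes V_s\to V_{r+s}$ conjugates $\pi_r(x)\otimes\pi_s(y)$ to $\pi_{r+s}(x\times y)$. This holds on the generators of $B_r\times B_s$ by naturality and coherence of the associativity constraint, and therefore for all $x,y$. Taking ranks gives (1).

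*Generalized type.* The two blocks may act on overlapping tensor factors, so we separate them by $k$ idle strands. Let $N=r+s+k$, and let $1_k$ be the trivial braid on $k$ strands. By the definition of $\pi_N$,
$$
\begin{aligned}
\pi_N(x\times y\times1_k)&=\pi_{r+s}(x\times y)\otimes I_W^{\otimes mk},\\
\pi_N(x\times1_k\times y)&=\pi_r(x)\otimes I_W^{\otimes(mk+2m-k)}\otimes\pi_s(y).
\end{aligned}
$$
The elements $x\times y\times 1_k$ and $x\times 1_k\times y$ are conjugate by $(\sigma_{r+1}\cdots\sigma_{N-1})^k$. Indeed, conjugation by $\sigma_{r+1}\cdots\sigma_{N-1}$ fixes $\sigma_i$ for $i<r$ and sends $\sigma_i$ to $\sigma_{i+1}$ for $r<i<N-1$. So the two displayed operators have the same rank, which gives (1).

### Step 2. The rank of a summand

By (a), $\phi_n$ is defined on all of $\operatorname{End}(X^n)$. For $0\ne Y\subset X^n$, choose an idempotent $e_Y\in\operatorname{End}(X^n)$ with image isomorphic to $Y$, and put
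$$t_n(Y)=\operatorname{rk}\phi_n(e_Y).$$
The choice does not matter. If idempotents $e,e'$ have isomorphic images, then $e'=uev$ and $e=ve'u$ for some $u,v\in\operatorname{End}(X^n)$, so $\phi_n(e)$ and $\phi_n(e')$ have equal rank.

The number $t_n(Y)$ is rational, and it is positive because $\phi_n$ is injective. It is additive in $Y$, because a direct sum decomposition of $Y$ splits $e_Y$ into orthogonal idempotents.

Given nonzero $Y\subset X^r$ and $Z\subset X^s$, use (a) to write $e_Y=\rho_r(x)$ and $e_Z=\rho_s(y)$. The idempotent $\rho_{r+s}(x\times y)=e_Y\otimes e_Z$ has image $Y\otimes Z$. So (1) says
$$t_{r+s}(Y\otimes Z)=t_r(Y)\,t_s(Z).\tag{2}$$

### Step 3. A rational dimension function

Fix $p$ as in (F2). Let $\mathcal P$ be the class of nonzero summands of $X^p,X^{2p},X^{3p},\dots$. It is closed under tensor products and under taking nonzero summands. For $0\ne Y\subset X^n$, with $n$ a positive multiple of $p$, define
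$$\delta(Y)=\frac{t_n(Y)}{t_n(\mathbf 1)}\in\mathbb Q_{>0}.$$
This does not depend on $n$: by (2) with $Z=\mathbf 1\subset X^p$, replacing $n$ by $n+p$ multiplies both numerator and denominator by $t_p(\mathbf 1)$.

So $\delta$ is a well-defined function on $\mathcal P$. It is additive by Step 2. It is multiplicative by (2), applied to the numerator and to the denominator.

### Step 4. This function is FPdim

The quotient $\varepsilon=\delta/d$ is positive and multiplicative on $\mathcal P$. Since $\delta$ and $d$ are additive, $\varepsilon(Y)$ is a weighted average of the values of $\varepsilon$ on the simple summands of $Y$. There are only finitely many simple objects, so $\varepsilon$ attains its maximum on $\mathcal P$ at some simple $Z$. For every $Y\in\mathcal P$,
$$\varepsilon(Y)\,\varepsilon(Z)=\varepsilon(Y\otimes Z)\le\varepsilon(Z),$$
so $\varepsilon(Y)\le1$. The same argument with the minimum gives $\varepsilon(Y)\ge1$. Hence $\delta=d$ on $\mathcal P$.

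### Step 5. Conclusion

By duality, $\operatorname{Hom}(X^*,X^{p-1})\cong\operatorname{Hom}(\mathbf 1,X^p)\ne0$. Since $X^*$ is simple, $X^*\subset X^{p-1}$, and so $X\otimes X^*\subset X^p$. Step 4 now gives
$$\boxed{\ \operatorname{FPdim}(X)^2=d(X\otimes X^*)=\frac{\operatorname{rank}\phi_p(e_{X\otimes X^*})}{\operatorname{rank}\phi_p(e_{\mathbf 1})}\ }\tag{3}$$
Thus $\operatorname{FPdim}(X)^2$ is rational. It is an algebraic integer by (F1), so it is an integer. ∎

## 4. What else the proof gives

**Two values of $n$ suffice.** The sets of simple summands of $X^p,X^{2p},\dots$ increase, so they stabilize. After replacing $p$ by a multiple, every simple summand of $X^{2p}$ already occurs in $X^p$. This choice of $p$ depends only on the fusion rules.

*For such a $p$, let $(\pi_n)$ be of generalized or quasi type. Suppose only that $\rho_n$ is surjective and that the injection $\phi_n$ exists for $n=p$ and $n=2p$. Then (3) holds, and $\operatorname{FPdim}(X)^2$ is an integer.*

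Indeed, Steps 2 and 3 use only these two levels to define $\delta$ on the nonzero summands of $X^{2p}$ and to show that $\delta(Y\otimes Z)=\delta(Y)\delta(Z)$ for $Y,Z\subset X^p$. In Step 4, take the maximum and minimum over the nonzero summands of $X^{2p}$. They are attained at simple objects, and these lie in $X^p$. Hence $\delta(Y)=d(Y)$ for all nonzero $Y\subset X^p$, which is all that Step 5 uses.

**Example.** For the Fibonacci object, $X^2\cong\mathbf 1\oplus X$, and we can take $p=2$. Put $u=t_2(\mathbf 1)$ and $v=t_2(X)$. Additivity and (2) give
$$v^2=t_4(X\otimes X)=t_4(\mathbf 1)+t_4(X)=u^2+uv.$$
This has no solution in positive rationals. So localization of either type is already ruled out by the representations of $B_2$ and $B_4$.

**Simplicity of $X$ is unnecessary.** Suppose $X=\bigoplus_iX_i\neq0$ with each $X_i$ simple. Choose $p\ge2$ with $\mathbf 1\subset X_i^p$ for every $i$. Then $\mathbf 1\subset X^p$ and $X^*\subset\bigoplus_iX_i^{p-1}\subset X^{p-1}$. The rest of the proof is unchanged.

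**Characteristic zero is unnecessary.** The proof uses ranks rather than traces, and (F1) and (F2) concern only the fusion rules. So the theorem holds over any algebraically closed field.

## Appendix: proof of (F2)

Form a directed graph on the simple objects, giving the edge $Y\to Z$ the weight
$$d(Y)\,d(Z)\dim\operatorname{Hom}(Z,X\otimes Y)=d(Y)\,d(Z)\dim\operatorname{Hom}(X^*\otimes Z,Y).$$
By (F1), the total weights leaving and entering a vertex $Y$ both equal $d(X)d(Y)^2$. Let $T$ be the set of simple summands of positive powers of $X$. No weight leaves $T$, so no weight enters $T$ from outside. The edge $\mathbf 1\to X$ has positive weight and $X\in T$, so $\mathbf 1\in T$. Doubling the exponent if necessary gives $p\ge2$. ∎
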